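# Quasi-automorphism groups of cluster algebras with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Schiffler identified the quasi-automorphism group of a cluster algebra with the coefficient-free cluster automorphism group for three special coefficient systems. We determine it for all geometric coefficients, as the stabilizer of a subgroup of the cokernel of the exchange matrix. We then extend Fraser's finite-index theorem from surfaces to all acyclic types, all finite mutation types, the types of all double Bruhat cells, and all bipartite types with a reddening sequence. We compute the index exactly in acyclic and Grassmannian type. It can be infinite in rank four, but not in smaller rank.

## 1. Introduction

Let $B$ be an indecomposable skew-symmetrizable $n\times n$ matrix, $n\ge2$. Let $\mathcal A$ be the cluster algebra with extended exchange matrix $\binom BF$, where $F$ is any integer $m\times n$ matrix. Frozen variables are inverted. The *type* of $\mathcal A$ is the mutation class of $B$.

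Write $\Gamma=\mathrm{Aut}^+(\mathcal A_{triv})$ for the group of direct cluster automorphisms of the coefficient-free algebra [ASS]. Write $\mathrm{QAut}_0(\mathcal A)$ for Fraser's quasi-automorphism group [F1]. Setting the frozen variables equal to $1$ gives a homomorphism
$$\iota:\mathrm{QAut}_0(\mathcal A)\to\Gamma .$$

### Previous results

- The main theorem of Chang and Schiffler [CS] identifies the two groups for principal coefficients (under a hypothesis $(\star)$), for universal coefficients, and for boundary coefficients on surfaces. They also treat finite and skew-symmetric affine types, in several cases only up to an undetermined subgroup.
- Hypothesis $(\star)$ can now be removed, because the exchange graph is independent of the coefficients (Cao–Li [CL], Nakanishi [N]). Kimura, Qin and Wei [KQW] construct lifts of Donaldson–Thomas type and lifts for principal coefficients.
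- Fraser [F1, Cor. 4.5] gives a row-lattice test for whether one given element of $\Gamma$ lifts.
- The strongest structural result I know for arbitrary coefficients is Fraser's theorem on surfaces [F1, §7]. Apart from a few exceptional surfaces, it determines the image of $\iota$ and shows that its index is always finite.

### New results

Put
$$K=\mathbb Z^n/(\text{row lattice of }B),\qquad L=\text{the subgroup of }K\text{ generated by the rows of }F .$$
Every subgroup of $K$ occurs as $L$ for some $F$.

**Theorem 1.** There is a homomorphism $\rho:\Gamma\to\mathrm{Aut}(K)$, depending only on $B$, such that $\iota$ induces an isomorphism
$$\mathrm{QAut}_0(\mathcal A)\cong\{\gamma\in\Gamma:\rho(\gamma)L=L\}.$$
Thus $\iota$ is an isomorphism onto $\Gamma$ if and only if $L$ is $\Gamma$-invariant. Moreover, every class in some finite-index subgroup of $\mathrm{QAut}_0(\mathcal A)$ contains a ring automorphism of $\mathcal A$ and of its upper cluster algebra.

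Theorem 1 follows fairly directly from Fraser's test, [CL, N], and the known action of $\Gamma$ on gradings (see [FG, Gr]). The main work is to control $\rho(\Gamma)$, including in cases where $\Gamma$ is not known.

**Theorem 2.** The group $\rho(\Gamma)$ is finite in each of the following cases.

- **(a)** $B$ has corank at most $1$. This includes $n\le3$.
- **(b)** Some seed is acyclic.
- **(c)** There is a reddening sequence, and the underlying unoriented graph of some seed is bipartite. Oriented cycles are allowed.
- **(d)** $B$ has the type of a double Bott–Samelson cell of a semisimple group, for example a double Bruhat cell.
- **(e)** $B$ has finite mutation type.

In each case $\ker\rho$ is a normal subgroup of finite index in $\Gamma$ that lies in $\mathrm{QAut}_0(\mathcal A)$ for every $F$.

For acyclic $B$, call $h\in\mathbb Z^n$ a *height function* if $h_i-h_j\in\{0,1\}$ whenever $b_{ij}>0$. Put $b^h_{ij}=(-1)^{h_i+h_j}b_{ij}$. Let $G(B)$ be the set of permutations $\sigma$ for which some height function satisfies
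$$b^h_{\sigma(i)\sigma(j)}=b_{ij}\quad\text{for all }i,j.\tag{1}$$
These are automorphisms of the unoriented valued graph of $B$. If that graph is a tree, all its automorphisms occur.

**Theorem 3.**

1. Let $B$ be acyclic. Then $\rho(\Gamma)$ consists exactly of the maps $[e_i]\mapsto(-1)^{h_{\sigma(i)}}[e_{\sigma(i)}]$ with $(\sigma,h)$ as in (1). The set $G(B)$ is a group acting on the subgroups of $K$, and
$$[\Gamma:\mathrm{QAut}_0(\mathcal A)]=|G(B)\cdot L|.$$
In particular, if the valued graph has no nontrivial automorphism, then $\iota$ is an isomorphism for every $F$.
2. Let $B$ have the type of $\mathrm{Gr}(k,N)$, and put $d=\gcd(k,N)$. Then $K$ is the root lattice $A_{d-1}$ and $\rho(\Gamma)=\pm S_d$. Hence
$$[\Gamma:\mathrm{QAut}_0(\mathcal A)]=|S_d\cdot L|.$$
The map $\iota$ is an isomorphism for every $F$ if and only if $d\le2$. For $d\ge3$, index $d!$ occurs with one frozen variable.

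**Theorem 4.** There are skew-symmetric cluster algebras of rank $4$, with one frozen variable, for which $\mathrm{QAut}_0(\mathcal A)$ has infinite index in $\Gamma$.

These examples have bipartite graphs, so the reddening hypothesis in (c) cannot be dropped. I do not know whether the bipartite hypothesis can be dropped.

## 2. The action on $K$

A *word* $w$ is a sequence of mutations and relabellings, read from left to right. It gives a labelled seed with cluster $(x_{i;w})$ and matrices $B_w,F_w$. We use the following theorem [CL, N].

**(S)** If two words give the same labelled cluster of $\mathcal A_{triv}$, then they give the same labelled seed for every $F$.

The elements of $\Gamma$ are the maps $\gamma_w:x_i\mapsto x_{i;w}$ with $B_w=B$. They satisfy $\gamma_w\gamma_v=\gamma_{wv}$.

Frozen rows mutate independently of one another. Let $\eta_w(\beta)$ be the row obtained from a frozen row $\beta$ by applying $w$.

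**Lemma 2.1.** The piecewise linear map $\eta_w$ induces a group isomorphism $\bar\eta_w:K(B)\to K(B_w)$.

*Proof.* It suffices to treat $w=\mu_k$. Write $b_i$ for row $i$ of $B$. Define a linear involution $E$ by $E(e_k)=-e_k+\sum_j[b_{kj}]_+e_j$ and $E(e_i)=e_i$ for $i\ne k$. The mutation rule reads
$$\eta_w(\beta)=E(\beta)+[-\beta_k]_+b_k,\qquad b'_i=E(b_i)+[-b_{ik}]_+b_k\ \ (i\ne k),\qquad b'_k=-b_k=-E(b_k).$$
So $E$ maps the row lattice of $B$ onto that of $B_w$, and $\eta_w\equiv E$ modulo the latter. ∎

Define $\rho(\gamma_w)=\bar\eta_w^{-1}$. This is well defined by (S), applied to a single frozen row. It is a homomorphism because $\bar\eta_{wv}=\bar\eta_v\bar\eta_w$.

**Gradings.** Put $\delta_{i;w}=\bar\eta_w^{-1}[e_i]\in K$. In every seed, the proof above gives
$$\sum_jb_{kj}\delta_j=0,\qquad \delta_k'=-\delta_k+\sum_j[b_{kj}]_+\delta_j.\tag{2}$$
Choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$, and permute them under relabellings. By (2), all exchange relations are homogeneous if $x_i$ has degree $d_i\delta_i$ in every seed and frozen variables have degree $0$.

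Thus $\mathcal A$ and its upper cluster algebra are graded by $V=K\otimes\mathbb R$, and the degrees span $V$. If $B_w=B$, indecomposability shows that the $d_i$ are unchanged by $w$. Hence
$$\deg\gamma(x)=\rho(\gamma)\deg x.$$

A *grading* will mean a linear form $u\in V^*$. Its values $u_i=u(\deg x_i)$ range over all real solutions of $\sum_iu_ib_{ik}=0$, and they mutate by
$$u_k'=-u_k+\sum_iu_i[b_{ik}]_+.\tag{3}$$

The kernel of $\mathrm{Aut}(K)\to GL(V)$ is finite, so finiteness of $\rho(\Gamma)$ can be checked on $V$. If $\dim V\le1$, then $\mathrm{Aut}(K)$ itself is finite. This proves **Theorem 2(a)**.

**Proof of Theorem 1.** Let $y_1,\dots,y_m$ be the frozen variables, and put $\hat y_k=\prod_ix_i^{b_{ik}}\prod_ay_a^{f_{ak}}$. By [F1, Prop. 3.2], a quasi-homomorphism from $\mathcal A$ to itself is a substitution
$$\Psi(x_i)=x_{i;w}\prod_ay_a^{p_{ai}},\qquad\Psi(y_b)=\prod_ay_a^{m_{ab}}$$
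with $B_w=B$ and $\Psi(\hat y_k)=\hat y_{k;w}$. It sends every $x_{i;v}$ to $x_{i;wv}$ times a frozen Laurent monomial. By (S), two such maps are proportional exactly when they give the same $\gamma_w$. So $\iota$ is injective.

The condition on the $\hat y_k$ says that $F_w=PB+MF$, where $P=(p_{ai})$ and $M=(m_{ab})$. Let $\phi:\mathbb Z^m\to L$ be the surjection $r\mapsto[rF]$, and put $\alpha=\rho(\gamma_w)^{-1}$. By Lemma 2.1, a suitable $P$ exists if and only if
$$\phi(rM)=\alpha\phi(r)\quad\text{for all }r\in\mathbb Z^m.\tag{4}$$
Such an $M$ exists if and only if $\alpha L\subseteq L$. This inclusion forces $\alpha L=L$, since the ascending chain $\alpha^{-j}L$ stabilizes. In that case $\gamma_w^{-1}$ also lifts, and its lift is a quasi-inverse. This proves the formula.

Write $\mathbb Z^m=Z_0\oplus Z_1$, where $Z_0=\phi^{-1}(L_{tors})$. Then $L\cong L_{tors}\oplus Z_1$. A solution $M$ of (4) preserves $Z_0$ and is invertible on $\mathbb Z^m/Z_0$. Adding a large multiple of $|L_{tors}|$ times the projection onto $Z_0$ preserves (4) and makes $\det M\ne0$. So $\Psi$ can be chosen to be a field homomorphism, as the definition in [CS] requires.

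Finally, $\{1\}\times GL(Z_1)$ has finite index in $\mathrm{Aut}(L)$. If $\alpha|_L$ lies in this subgroup, we can take $M\in GL_m(\mathbb Z)$. Then $\Psi$ permutes the frozen Laurent monomials, the cluster variables up to such monomials, and the Laurent rings of the seeds. It is therefore an automorphism of both algebras. ∎

In particular, $\iota$ is an isomorphism whenever $K$ is cyclic or $L=K$. The three cases of [CS] fit in as follows.

- For principal coefficients, $F=I$, so $L=K$.
- For universal coefficients, the specialization to principal coefficients gives $I=MF$, so again $L=K$.
- For boundary coefficients, tagged mapping classes permute the boundary segments and so preserve $L$. Thus $\iota$ is an isomorphism whenever $\Gamma$ is the tagged mapping class group.

## 3. Acyclic type

Let $B$ be acyclic, with an arrow $i\to j$ when $b_{ij}>0$. For a height function $h$, the matrix $B^h=(b^h_{ij})$ is acyclic: order the vertices first by $h$ and then by a topological order for $B$.

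A vertex $i$ is a source of $B^h$ exactly when $h+e_i$ is a height function, and a sink exactly when $h-e_i$ is one. Mutation at $i$ then gives $B^{h\pm e_i}$. Every $h$ can be moved to $0$ in this way, by lowering sinks of maximal height and raising sources of minimal height.

So the seeds reached by sink and source mutations are the seeds $\Sigma^h$ with matrix $B^h$ and cluster $(z(i,h_i))_i$. Here $z(i,0)=x_i$ and
$$z(i,r)\,z(i,r+1)=1+\prod_{i\to j}z(j,r)^{|b_{ji}|}\prod_{j\to i}z(j,r+1)^{|b_{ji}|}.\tag{5}$$

**Lemma 3.1.** Every acyclic seed of $\mathcal A_{triv}$ is some $\Sigma^h$, up to relabelling.

*Proof.* For skew-symmetric $B$, the acyclic seeds form a connected subgraph of the exchange graph [CK, Cor. 4]. Mutating an acyclic matrix at a vertex that is neither a sink nor a source creates an oriented triangle. This proves the skew-symmetric case.

In general, $B$ is the quotient of an acyclic quiver $Q$ by a finite group $H$ of automorphisms. Explicitly, choose positive integers $n_i$ with $b_{ij}n_j=-b_{ji}n_i$, and take vertices $(i,s)$ with $s\in\mathbb Z/n_i$. When $b_{ij}>0$ and $s\equiv t \pmod{\gcd(n_i,n_j)}$, draw $b_{ij}n_j/\mathrm{lcm}(n_i,n_j)$ arrows from $(i,s)$ to $(j,t)$. The group acts by simultaneous translation. Passing to a component and its stabilizer, we may assume $Q$ is connected.

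By a theorem of Demonet ([De]; see [Du, §2]), such an action remains admissible under all orbit mutations. Consequently [Du, §2], every seed for $B$ lifts to an $H$-invariant seed for $Q$ in which all arrows between two orbits point the same way. Identifying the initial variables within each orbit recovers the original cluster.

The lift of an acyclic seed is therefore acyclic. Its cluster is $\{z(a,h_a)\}$ for a height function $h$ on $Q$. For $g\in H$ we have $g\,z(a,r)=z(ga,r)$ by (5), so $h$ and $h'=h\circ g^{-1}$ give the same unordered cluster. We claim that $h=h'$.

If $Q$ is not Dynkin, the $z(a,r)$ are pairwise distinct. Indeed, under the bijection of [CK] they correspond to the objects of the transjective component $\mathbb ZQ$ of the cluster category. So $h=h'$.

If $Q$ is Dynkin, it is an oriented tree, so $H$ fixes a vertex, and there $h$ and $h'$ agree. If $h\ne h'$, some vertex $a$ where they differ is adjacent to one where they agree. Then $|h_a-h'_a|=1$, and the cluster contains an exchange pair $z(a,r),z(a,r+1)$. This is impossible, since the corresponding objects have a nonzero extension.

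Thus $h$ descends to a height function for $B$. By (5), the original seed has the same cluster as $\Sigma^h$, and (S) finishes the proof. ∎

**Proof of Theorems 3(1) and 2(b).** By (2), mutation at a sink or source $k$ just replaces $\delta_k$ by $-\delta_k$. So $\delta_i=(-1)^{h_i}[e_i]$ in $\Sigma^h$. By Lemma 3.1, the elements of $\Gamma$ are given by the pairs $(\sigma,h)$ satisfying (1). This gives the description of $\rho(\Gamma)$.

Concatenating words shows that the resulting signed permutations form a finite group. Since $B$ is connected, $\sigma$ determines $h$ up to an additive constant. So this group is an extension of $G(B)$ by $\{\pm1\}$. As $-1$ preserves every subgroup of $K$, the index formula follows from Theorem 1. ∎

**Corollary 3.2.** Among skew-symmetric finite and affine types, $\iota$ is an isomorphism for every $F$ exactly in the types
$$A_n,\quad D_{2l+1},\quad E_6,\ E_7,\ E_8,\quad\tilde E_6,\ \tilde E_8,\quad\tilde A_{p,q}\ \ (p+q\text{ odd}).$$

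*Proof.* Deleting a leaf of a forest together with its neighbour does not change $K$. Hence $K$ is cyclic for the listed trees, and has rank at least $2$ for $D_{2l}$, $\tilde D_l$ and $\tilde E_7$.

Give the latter trees alternating orientations. In types $D_{2l}$ and $\tilde D_l$, swapping twin leaves $a,b$ acts on $\ker B$ as a reflection with root $e_a-e_b$. In type $\tilde E_7$, the neighbours of the centre on the two long arms give a basis of $K$, and the symmetry swaps them. In each case some cyclic subgroup is not preserved.

In type $\tilde A_{p,q}$ the relations are $[e_{i-1}]=\pm[e_{i+1}]$, with indices modulo $p+q$. If $p+q$ is odd, $K$ is cyclic. If it is even, $K=\langle[e_1]\rangle\oplus\langle[e_2]\rangle$ with both summands nonzero. Rotation by one step reverses equally many clockwise and anticlockwise arrows, so it lies in $G(B)$. It swaps the two summands. ∎

In particular, the isomorphisms stated in the arXiv version of [CS] for $\tilde D$, for $\tilde A_{p,q}$ with $p+q$ even, and for rank two cannot always be realized by $\iota$. For example, the Kronecker quiver with frozen row $(1,0)$ gives index $2$.

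## 4. Fixed points force finiteness

In this section we choose an auxiliary $F$ such that $\binom BF$ has rank $n$. This does not affect $\rho$. Let $R$ be the corresponding upper cluster algebra over $\mathbb C$.

Say that a grading $u$ *has a fixed point* if some $\mathbb C$-algebra homomorphism $p:R\to\mathbb C$ kills every homogeneous $f$ with $u(\deg f)\ne0$. Points of cluster varieties with nontrivial torus stabilizer were studied, for a different purpose, in [CGSS].

**Proposition 4.1.** Suppose that $R$ is finitely generated and that the gradings with a fixed point span $V^*$. Then $\rho(\Gamma)$ is finite.

*Proof.* The subgroup $L$ has finite index in $K$, so its $\Gamma$-orbit is finite. By Theorem 1, each $\gamma$ in some finite-index subgroup $\Gamma_0\le\Gamma$ lifts to an automorphism $\Psi$ of $R$. It satisfies $\Psi(R_a)=R_{\rho(\gamma)a}$.

Choose homogeneous generators $f_1,\dots,f_s$ of $R$, of degrees $a_1,\dots,a_s$. For a homomorphism $p:R\to\mathbb C$, let $W_p\subseteq V$ be the span of the degrees of the homogeneous elements not killed by $p$. Then
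$$W_p=\mathrm{span}\{a_j:p(f_j)\ne0\}.$$

Coarsen the grading to $V/W_p$. The ideal $\mathfrak m=\ker p$ is generated by the elements $f_j-p(f_j)$, which are now homogeneous. Let $\Omega_p\subseteq V/W_p$ be the set of degrees occurring in $\mathfrak m/\mathfrak m^2$. It is a subset of the images of the $a_j$. Hence there are only finitely many pairs $(W_p,\Omega_p)$.

The set $\Omega_p$ spans $V/W_p$. Indeed, $R$ is a Noetherian domain, so $\bigcap_t\mathfrak m^t=0$. Each nonzero homogeneous element therefore has nonzero image in some $\mathfrak m^t/\mathfrak m^{t+1}$, and its degree is a sum of $t$ elements of $\Omega_p$.

The pair attached to $p\circ\Psi^{-1}$ is the image under $\rho(\gamma)$ of the pair attached to $p$. So $\Gamma_0$ permutes these finitely many pairs. A finite-index subgroup $\Gamma_1$ preserves every $W_p$ and fixes every $\Omega_p$ pointwise. It thus acts trivially on every $V/W_p$.

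If $u$ has fixed point $p$, then $u$ vanishes on $W_p$, so $\Gamma_1$ fixes $u$. Such $u$ span $V^*$, so $\Gamma_1$ acts trivially on $V$. ∎

### Proof of Theorem 2(c)

Take principal coefficients at a seed with a reddening sequence. The $g$-vector fan then contains both the positive and the negative orthant, so it lies in no half-space. The same holds for the Langlands dual matrix $-B^T$, which is conjugate to $B$ by a positive diagonal matrix.

By [GHKK, Prop. 0.14], $R$ equals the canonical algebra of theta functions, and the dual variety has enough global monomials. By [GHKK, Thm. 0.12(1)], $R$ is finitely generated.

Now work in a seed with bipartite graph. The restriction of a grading $(u_i)$ to either colour class, extended by zero, is again a grading. It therefore suffices to find a fixed point for a grading $u$ supported on a set $I$ of pairwise nonadjacent vertices.

Let $S$ be the Laurent ring in the frozen variables and the $x_j$ with $j\notin I$. For $i\in I$, the exchange binomial $P_i$ lies in $S$ and is a monomial times $1+\hat y_i$. Full rank is preserved by mutation, so the $\hat y_i$ are multiplicatively independent. Hence some homomorphism $\epsilon:S\to\mathbb C$ kills all $P_i$ with $i\in I$.

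Expand $f\in R$ as $\sum_{a\in\mathbb Z^I}f_ax^a$ with $f_a\in S$. Since $f$ is Laurent after mutation at $i$, the binomial $P_i$ divides $f_a$ whenever $a_i<0$. Put $p(f)=\epsilon(f_0)$. In
$$(fg)_0=\sum_af_ag_{-a},$$
every term with $a\ne0$ is killed by $\epsilon$. So $p$ is a homomorphism.

If $f$ is homogeneous and $p(f)\ne0$, then $f$ has the degree of a monomial in $S$, so $u(\deg f)=0$. Thus $p$ is a fixed point, and Proposition 4.1 applies. ∎

### Proof of Theorem 2(d)

Let $\mathsf G$ be a simply connected complex semisimple group of rank $r$. Fix opposite Borel subgroups $\mathsf B_\pm$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and simple root subgroups $\mathsf e_i(z)$. Put $g_i(z)=\mathsf e_i(z)\dot s_i$.

Let $(i_1,\dots,i_\ell)$ be any sequence of indices, not necessarily reduced. After shrinking $\mathsf G$, assume that every index occurs. Set
$$X=\{z\in\mathbb C^\ell:g_{i_1}(z_1)\cdots g_{i_\ell}(z_\ell)\in\mathsf B_-\mathsf B_+\}.$$
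We use the following results of Shen and Weng [SW], in the coordinates of [C+].

- The ring $R=\mathbb C[X]$ is an upper cluster algebra whose extended exchange matrix has full rank.
- The principal generalized minors $A_j=\Delta_{\omega_{i_j}}(g_{i_1}(z_1)\cdots g_{i_j}(z_j))$ form an extended cluster.
- The $r$ frozen variables correspond to the last occurrences of the indices, and $X$ is their nonvanishing locus.
- By the reflection maps of [SW], every double Bott–Samelson cell has the type of such an $X$.

In particular, $R$ is finitely generated. We show that every grading has a fixed point.

**Step 1: gradings come from coweights.** Put $v_j=s_{i_1}\cdots s_{i_j}$, and give $z_j$ the weight $\beta_j=v_{j-1}\alpha_{i_j}$. For $t$ in the maximal torus, $t\,g_i(z)=g_i(\alpha_i(t)z)\,s_i(t)$. It follows that $A_j$ has weight $\omega_{i_j}-v_j\omega_{i_j}$.

Each initial exchange relation $xx'=M_++M_-$ is homogeneous for these weights. Otherwise, taking homogeneous components would give $M_+/x\in R$. But $M_+/x=M_+x'/(M_++M_-)$ is not Laurent in the adjacent seed.

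The $\beta_j$ span the root space, so real coweights inject into the left kernel of the extended exchange matrix. Both spaces have dimension $r$. Hence every grading $u$ comes from a real coweight $\xi$. The frozen variables have weights $\omega_i-v_\ell\omega_i$ and $u$-degree zero, so $v_\ell\xi=\xi$.

Let $J=\{j:\xi(\beta_j)\ne0\}$. Any point of $X$ with $z_j=0$ for all $j\in J$ is a fixed point of $u$. It remains to find one.

**Step 2: the subword indexed by $J$ has product $1$.** Put $\xi_j=v_j^{-1}\xi$, so that $\xi_0=\xi_\ell=\xi$. Let $\Phi_j^+$ be the set of positive roots killed by $\xi_j$.

If $j\notin J$, then $\xi_j=\xi_{j-1}$ and $\alpha_{i_j}\in\Phi_j^+$. If $j\in J$, then $\alpha_{i_j}$ lies in neither $\Phi^+_{j-1}$ nor $\Phi_j^+$, so $s_{i_j}\Phi_{j-1}^+=\Phi_j^+$.

Let $\pi_j$ be the ordered product of the $s_{i_t}$ with $t\in J$ and $t>j$. Then
$$\pi_j^{-1}\xi_j=\xi,\qquad\pi_j^{-1}\Phi_j^+=\Phi_0^+.\tag{6}$$
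The stabilizer of $\xi$ in the finite Weyl group is the Weyl group of the roots killed by $\xi$. By (6), $\pi_0$ lies in this stabilizer and preserves its positive system. Hence $\pi_0=1$.

**Step 3: existence of the point.** Let $Y_j\subseteq\mathsf G/\mathsf B_+$ be the closure of
$$\{g_{i_{j+1}}(z_{j+1})\cdots g_{i_\ell}(z_\ell)\mathsf B_+:\ z_t=0\text{ for }t\in J\}.$$
We show by descending induction that $\pi_j\mathsf B_+\in Y_j$. This is clear for $j=\ell$. If $j\in J$, pass from $j$ to $j-1$ by applying $g_{i_j}(0)=\dot s_{i_j}$.

If $j\notin J$, then $\pi_{j-1}=\pi_j$, and $\pi_j^{-1}\alpha_{i_j}>0$ by (6). In the corresponding $SL_2$,
$$g_{i_j}(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}\begin{pmatrix}z&-1\\0&z^{-1}\end{pmatrix},$$
and the last factor fixes $\pi_j\mathsf B_+$. So $g_{i_j}(z)\pi_j\mathsf B_+\to\pi_j\mathsf B_+$ as $z\to\infty$. This completes the induction.

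Thus $Y_0$ contains the base point $\mathsf B_+$. The open cell $\mathsf B_-\mathsf B_+/\mathsf B_+$ is a neighbourhood of this point, so it meets the set whose closure is $Y_0$. This gives the required point of $X$, and Proposition 4.1 applies. ∎

## 5. Grassmannian type

We prove Theorem 3(2). By Scott [Sc], every Plücker coordinate $p_I$ is a cluster variable or a frozen variable, and the frozen ones correspond to cyclic intervals. One seed has as its mutable quiver the $(k-1)\times(l-1)$ square grid, where $l=N-k$, with every square cyclically oriented.

This graph is bipartite, and Grassmannians have reddening sequences [MS]. So $\rho(\Gamma)$ is finite by Theorem 2(c).

**Step 1: $K$ is free of rank $d-1$.** In the grid seed, the relations of $K$ are
$$e_{i-1,j}+e_{i+1,j}=e_{i,j-1}+e_{i,j+1},$$
where symbols outside the grid are zero. Define $U_0=0$, $U_1=1$ and $U_{a+1}=tU_a-U_{a-1}$ in $\mathbb Z[t]$. With $t$ acting as the adjacency matrix of a path, $\mathbb Z^{k-1}\cong\mathbb Z[t]/(U_k)$. Therefore
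$$K\cong\mathbb Z[t]/(U_k)\otimes_{\mathbb Z[t]}\mathbb Z[t]/(U_l)=\mathbb Z[t]/(U_k,U_l).$$
The recursion gives $(U_b,U_{b+1})=(1)$ and $U_{a+b}=U_aU_{b+1}-U_{a-1}U_b$. Hence $(U_{a+b},U_b)=(U_a,U_b)$. By Euclid's algorithm, $K\cong\mathbb Z[t]/(U_d)\cong\mathbb Z^{d-1}$.

**Step 2: $K=A_{d-1}$.** Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\mathbb R^d$, indexed modulo $d$, and let $\bar\varepsilon$ be its average. Coarsen the column grading of the Grassmannian by giving $p_I$ the weight
$$\sum_{j\in I}(\varepsilon_j-\bar\varepsilon)\in A_{d-1}.$$
The exchange relations are homogeneous, and the frozen variables have weight zero. So there is a homomorphism $K\to A_{d-1}$ sending each $\delta_{i;w}$ to the weight of $x_{i;w}$.

The weights of $p_{I\cup a}$ and $p_{I\cup b}$ differ by $\varepsilon_a-\varepsilon_b$, so this map is onto. By Step 1 it is an isomorphism.

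**Step 3: $\rho(\Gamma)\supseteq\pm S_d$.** Fraser [F2, Thm. 5.3] constructs quasi-automorphisms $\sigma_1,\dots,\sigma_{d-1}$ of the Grassmannian. For every $j\equiv i\pmod d$, the map $\sigma_i$ replaces the columns $(v_j,v_{j+1})$ by $(v_{j+1},v_j')$, where
$$v_j\wedge v_{j+1}=v_{j+1}\wedge v_j',\qquad v_j'\in\mathrm{span}(v_{j+2},\dots,v_{j+k}).$$
Under rescaling of the columns, $v_j'$ scales like $v_j$. So $\sigma_i$ acts on weights by the transposition $(i,i+1)$.

A reddening sequence followed by a relabelling gives a word $w$ that turns the frozen block $I$ into $C=-I$. We have $B_w=C^TBC=B$ by [NZ], and $\rho(\gamma_w)=-1$ by definition.

**Step 4: equality.** The finite group $\rho(\Gamma)$ preserves an inner product on $V$. Since it contains $S_d$, this inner product is a multiple of the standard one. So $\rho(\Gamma)$ permutes the shortest nonzero vectors of $A_{d-1}$, which are the roots. The automorphism group of this root system is $\pm S_d$.

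The index formula follows from Theorem 1. For $d\le2$, $K$ is cyclic. For $d\ge3$, no nontrivial element of $S_d$ acts as a scalar. A lattice vector outside their finitely many eigenspaces therefore generates a subgroup with orbit of size $d!$. ∎

**Example.** The once-punctured square, triangulated by four radii, gives the grid seed of $\mathrm{Gr}(3,6)$. Its boundary rows $e_i-e_{i+1}$ generate a rank-one subgroup of $K=A_2$, which cannot be $S_3$-invariant. So this surface must be excluded from the boundary-coefficient case of [CS].

## 6. Finite mutation type

We prove Theorem 2(e). In finite mutation type, $\Gamma$ has finitely many orbits on seeds. Since the degrees span $V$, finiteness of $\rho(\Gamma)$ is equivalent to the following property.

**(∗)** Every grading takes only finitely many values on cluster variables.

By Theorem 2(a) we may assume $n\ge3$. First let $B$ be skew-symmetric. By [FeST1], it comes from a marked surface or has one of eleven exceptional types.

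**Surfaces.** This case is essentially known; see [F1] and, for the gradings, [BP]. We include an argument that needs no exceptions.

Let $\Omega$ be the space of real functions $\omega$ on the marked points such that $\omega(p)+\omega(q)=0$ for every boundary segment $pq$. Its dimension is the number of punctures plus the number of boundary components with an even number of marked points. This equals the corank of $B$ [FST, Thm. 14.3].

By [FT], the cluster variables are the lambda lengths of tagged arcs, on the decorated Teichmüller space with boundary lambda lengths $1$. Move the horocycles so that a plain end at $p$ contributes a factor $e^{\omega(p)}$. A notched end then contributes $e^{-\omega(p)}$, and the boundary lambda lengths are unchanged.

This operation rescales all cluster variables and preserves the exchange relations. It therefore defines a grading, with values $\pm\omega(p)\pm\omega(q)$. If this grading is zero, all lambda lengths are unchanged, so the decoration is unchanged and $\omega=0$. By the dimension count, every grading arises in this way. This proves (∗).

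**Exceptional types.**

- The types $E_6,E_7,E_8,\tilde E_6,\tilde E_7,\tilde E_8$ are acyclic.
- The types $E_7^{(1,1)}$ and $E_8^{(1,1)}$ are those of $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)$ (see [F2]), so Section 5 applies.
- The quiver $E_6^{(1,1)}$ has a double arrow $a\Rightarrow b$, three paths $b\to c_s\to a$, and a leaf attached to each $c_s$. The grading equations at the leaves give $u_{c_s}=0$. Those at $a,b$ give $u_a=u_b=0$. Those at the $c_s$ then show that $u$ vanishes on the leaves. So the corank is $0$.
- The quiver $X_7$ consists of three triangles $o\to a_s\Rightarrow b_s\to o$. The quiver $X_6$ consists of two such triangles and a leaf at $o$. In both, $u_{a_s}=u_{b_s}=u_o/2$, and in $X_6$ the equation at $o$ determines the value at the leaf. So the corank is at most $1$.

**The skew-symmetrizable case.** By [FeST2, Thms. 5.13 and 6.1], some matrix $B'$ with the same diagram as $B$ has a mutation-finite skew-symmetric unfolding $C$.

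Both $B$ and $B'$ are conjugate, by positive diagonal matrices, to $\big(\mathrm{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}\big)$. So $b'_{ij}=t_ib_{ij}/t_j$ for some $t_i>0$, and this relation persists under mutation. The map $(u_i)\mapsto(u_i/t_i)$ matches the gradings of $B$ and $B'$ and commutes with (3). We may therefore assume $B=B'$.

The index set of $C$ is a disjoint union of sets $E_i$. Each column of the $E_i\times E_j$ block sums to $b_{ij}$, and the entries of that block weakly have the sign of $b_{ij}$. By the definition of an unfolding, this remains true when each $\mu_j$ is matched with $\prod_{a\in E_j}\mu_a$.

Given a grading $u$ for $B$, put $\tilde u_a=u_i$ for $a\in E_i$. The two block properties show that $\tilde u$ is a grading for $C$ and that this construction commutes with (3). So every value of $u$ is a value of $\tilde u$. The skew-symmetric case, applied to the components of $C$, gives (∗). ∎

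## 7. Infinite index

We prove Theorem 4. Fix $a\ge2$, and let $B$ be the oriented $4$-cycle with $a$ arrows $i\to i+1$ for each $i\in\mathbb Z/4$. For $a=2$ this is a $q$-Painlevé quiver. The infinite-order action on its Casimirs [BGM] suggested the example.

Mutation at $1$ creates $a^2$ arrows $4\to2$, and mutation at $3$ cancels them. So $\mu_1\mu_3$ turns $B$ into $-B$, and the word $\mu_1\mu_3\mu_2\mu_4$ defines an element $\gamma\in\Gamma$.

The space $V$ has the basis $\zeta_1=[e_1]=[e_3]$, $\zeta_2=[e_2]=[e_4]$. Define $\zeta_{j+1}=a\zeta_j-\zeta_{j-1}$. By (2),
$$\rho(\gamma)^j\zeta_1=\zeta_{2j+1}.$$
The $\zeta_2$-coordinates of $\zeta_1,\zeta_2,\zeta_3,\dots$ are $0,1,a,\dots$, and they increase strictly because $a\ge2$. So no positive power of $\gamma$ preserves the line $\mathbb R\zeta_1$.

Take the single frozen row $(1,0,0,0)$, so that $L=\mathbb Z[e_1]$. By Theorem 1, the infinite cyclic group $\langle\gamma\rangle$ meets $\mathrm{QAut}_0(\mathcal A)$ trivially. Hence the index is infinite. By Theorem 2(a), no such example exists in rank less than $4$. ∎
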